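\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ball}{\mathsf{Ball}}
\newcommand{\cell}{\mathcal{P}}
\newcommand{\etal}{\emph{et al.}}

\title{Computing Outlier Embeddings into the Line\\ by Discarding Voronoi Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph admits a $(k,c)$-embedding into the line if all but $k$ of its vertices can be placed on the line with distortion at most $c$.
Given such a graph on $n$ vertices, an algorithm of Chubarian and Sidiropoulos finds an $(O(c^6k\log^{5/2}n),O(c^{13}))$-embedding in polynomial time.

We give a short, self-contained proof of this theorem, with the stronger guarantee $(O(c^3k),O(c^2))$.
The algorithm uses only greedy choices and graph searches.
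The guarantee holds whether distances are measured in the input graph or in the graph left after the outliers are deleted.
In the first case $O(ck)$ outliers suffice.
\end{abstract}

\section{Introduction}

A low-distortion embedding into the line certifies that a data set is essentially one-dimensional.
Distortion is a worst-case measure, however, and one corrupted point can spoil it: a path embeds isometrically, but adding a vertex adjacent to both of its ends forces linear distortion.
Outlier embeddings address this by allowing a few points to be left out.

Chubarian and Sidiropoulos \cite{CS} gave the first approximation algorithm for outlier embeddings with multiplicative distortion.
Their proof combines approximation algorithms for balanced separators, feedback vertex set and set cover with a lemma that repairs an embedding after vertices are deleted.
The purpose of this paper is to show that none of these tools is needed.

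\subsection{Our contribution}

Let $d$ be a distance function on a finite set.
An injection $f$ of this set into $\reals$ has \emph{distortion} at most $c$, or is a \emph{$c$-embedding}, if after rescaling it satisfies
\begin{equation}\label{eq:def}
d(u,v)\le |f(u)-f(v)|\le c\cdot d(u,v)
\end{equation}
for all pairs $u,v$.
As in \cite{CS}, pairs at infinite distance are exempt.
We always take $f$ to be scaled as in \eqref{eq:def}, and we call a map \emph{non-contracting} if it satisfies the first inequality.

A \emph{$(k,c)$-embedding} of an unweighted graph $G$ consists of a set $K\subseteq V(G)$ of at most $k$ \emph{outliers} and a $c$-embedding of $V(G)\setminus K$.
There are two natural choices for the distance $d$.
In the \emph{deletion model} it is the shortest-path distance of $G\setminus K$.
In the \emph{submetric model} it is the shortest-path distance of $G$.
The definition in \cite{CS} is phrased in the submetric model, while the proofs there work in the deletion model.
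The two are not equivalent (see the end of Section~\ref{sec:sub}), so we prove the theorem in both.

\begin{theorem}\label{thm:main}
In each of the two models there is a deterministic polynomial-time algorithm that takes a graph $G$ and numbers $k\ge 0$, $c\ge 1$, and does one of the following:
\begin{description}
\item{(1)} Reports, correctly, that $G$ has no $(k,c)$-embedding into the line.
\item{(2)} Outputs an $(O(c^3k),O(c^2))$-embedding of $G$ into the line.
\end{description}
In the submetric model, the number of outliers in (2) is $O(ck)$.
\end{theorem}

The main theorem of \cite{CS} is the same statement with an $(O(c^6k\log^{5/2}n),O(c^{13}))$-embedding in (2), where $n=|V(G)|$.
It therefore follows from Theorem~\ref{thm:main} under either reading.

\subsection{Related work}

We describe the closest results and the ideas that we take from them.

\textbf{Approximation algorithms.}
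B\u{a}doiu \etal~\cite{BDG} embed any $c$-embeddable unweighted graph into the line with distortion $O(c^2)$, a bound that Theorem~\ref{thm:main} matches in the presence of outliers.
They cluster the vertices around a shortest path and traverse a spanning tree of each cluster.
Lemmas~\ref{lem:line} and~\ref{lem:walk} below are versions of their arguments, and Section~\ref{sec:sub} makes their algorithm tolerate outliers.
Dragan, K\"ohler and Leitert \cite{DKL} also build line embeddings from a shortest path that passes near every vertex.

\textbf{Outlier embeddings.}
The model is due to Sidiropoulos, Wang and Wang \cite{SWW}, who treat isometric embeddings and additive distortion.
They use the standard device of greedily deleting disjoint small obstructions, as we do in our first step.
The closest work is \cite{CS}.
From it we take the plan of sparsifying the graph, contracting the Voronoi cells of a net, and discarding whole cells.
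The proof of Lemma~\ref{lem:clean} sharpens the argument used there to exclude cycles of cells.
Later work gives bi-criteria algorithms for other host spaces, namely $\ell_2$ \cite{ChS} and distributions over hierarchically separated trees \cite{CFST}.
Both papers extend the optimal embedding to the outliers in the analysis, and we do the same in Section~\ref{sec:sub}.
We know of no earlier simplification or improvement of the result of \cite{CS} for the line.

\subsection{High-level overview of the algorithm}

Consider the deletion model.
We delete stars greedily until all degrees are at most $2c$, and we split the remaining graph into Voronoi cells of radius $c$.
We then discard cells until those that are left are small and form paths.
A walk along each such path gives the embedding.
Two observations show that little is discarded.

\textbf{Clean cells form paths.}
Fix a $(k,c)$-embedding, and call a cell clean if it contains no outlier and has no neighbor that was deleted without being an outlier.
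The image of a path cannot cross the image of the center of a clean cell unless the path enters that cell.
Hence clean cells can be adjacent only if they are consecutive on the line.
This excludes cycles and branching at once, whereas \cite{CS} removes cycles and tripods in separate stages.

\textbf{The damage is local.}
Deleting the stars may increase distances, and this is the reason for the repairing lemma of \cite{CS}.
We keep the original embedding throughout, and simply count the vertices near the places where it fails us.
Apart from the outliers, they lie in $O(ck)$ balls, each with $O(c^2)$ vertices.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:main} proves Theorem~\ref{thm:main} in the deletion model from three lemmas, whose proofs are in Section~\ref{sec:proofs}.
Section~\ref{sec:sub} treats the submetric model.

\section{Preliminaries}\label{sec:prelim}

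Rounding $c$ up at most doubles it, and every $c$-embedding is a $\lceil c\rceil$-embedding.
We therefore assume from now on that $c$ is a positive integer.

\subsection{Graphs}

Graphs are finite, simple and undirected, with edges of unit length.
We write $d_G$ for the shortest-path distance in $G$, and $\ball_G(v,r)$ for the set of vertices at distance at most $r$ from $v$.
Embeddings of different components can be combined by translating their images apart.
We need two facts about maps into the line.

\begin{lemma}\label{lem:line}
Let $G$ be a connected graph, and let $f:V(G)\to\reals$ satisfy $|f(u)-f(v)|\le c\cdot d_G(u,v)$ for all $u,v$.
Suppose that $f$ is non-contracting on a set $A\subseteq V(G)$.
\begin{description}
\item{(1)} At most $\ell+1$ vertices of $A$ are mapped into any interval of length $\ell$, and at most $2cr+1$ vertices of $A$ lie in any ball of radius $r$.
\item{(2)} If $f(u)\le a\le f(v)$, then every $u$-$v$ path has a vertex $w$ with $|f(w)-a|\le c/2$.
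\end{description}
\end{lemma}

\begin{proof}
The images of distinct vertices of $A$ are at least $1$ apart, and a ball of radius $r$ is mapped into an interval of length $2cr$. This gives (1).
Part (2) is trivial if $u=v$.
Otherwise $a$ lies between the images of the two ends of some edge of the path, and these images are at most $c$ apart.
\end{proof}

In the deletion model we apply Lemma~\ref{lem:line} to a component of $G\setminus K$, with $A$ the whole component.

\subsection{Voronoi minors}

Given $N\subseteq V(G)$ and an integer $r$, run a breadth-first search to depth $r$ from all vertices of $N$ simultaneously.
It produces disjoint trees, one rooted at each $y\in N$.
The vertex set $\cell(y)$ of this tree is the \emph{cell of radius $r$} with \emph{center} $y$.
The cells cover exactly the vertices within distance $r$ of $N$, and each $v\in\cell(y)$ is joined to $y$ inside $\cell(y)$ by a path of length $d_G(v,N)\le r$.

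A \emph{$c$-net} is a maximal set $N$ of vertices with pairwise distances greater than $c$.
By maximality, its cells of radius $c$ partition $V(G)$.
Moreover,
\begin{equation}\label{eq:core}
\ball_G(y,c/2)\subseteq \cell(y)\qquad\text{for every } y\in N,
\end{equation}
because a vertex within distance $c/2$ of $y$ is more than $c/2$ away from every other center.
The \emph{Voronoi minor} has these cells as its vertices, and two cells are adjacent if an edge of $G$ joins them.

\section{The Main Algorithm}\label{sec:main}

This section works in the deletion model.
We state three lemmas, give the algorithm, and then analyze it.

\subsection{Technical ingredients used by the main algorithm}

For the first two lemmas, let $K$ and $f$ form a $(k,c)$-embedding of $G$.
Let $X\subseteq V(G)$, let $G'=G\setminus X$, and let $H$ be the Voronoi minor of $G'$ for some $c$-net of $G'$.

\begin{definition}[Clean cell]
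A cell of $H$ is \emph{clean} if none of its vertices belongs to $K$ or is adjacent in $G$ to a vertex of $X\setminus K$.
Otherwise it is \emph{dirty}.
\end{definition}

The algorithm does not know which cells are clean; the notion serves only in the analysis.

\begin{lemma}[Clean cells form paths]\label{lem:clean}
Every clean cell has at most $2c^2+1$ vertices, and the subgraph of $H$ induced on the clean cells is a disjoint union of paths.
\end{lemma}

\begin{lemma}[The damage is local]\label{lem:dirty}
Suppose that $X$ is the vertex set of a maximal family of vertex-disjoint stars in $G$ (not necessarily induced), each with $2c+1$ leaves.
Then $|X|\le 4ck$, and the dirty cells together with their neighbors in $H$ contain at most $40c^3k$ vertices.
\end{lemma}

The third lemma turns a sequence of small cells into an embedding.

\begin{lemma}[Walking through cells]\label{lem:walk}
Let $\Gamma$ be a connected graph.
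Let $C_1,\dots,C_q$ be disjoint sets of at most $m$ vertices, each inducing a connected subgraph, and let $y_i\in C_i$.
In polynomial time we can compute a map $g:\bigcup_i C_i\to\reals$ such that for all $i\le j$, $u\in C_i$ and $v\in C_j$,
\[
d_\Gamma(u,v)\le |g(u)-g(v)|\le 2m(j-i+1)+\sum_{h=i}^{j-1}d_\Gamma(y_h,y_{h+1}).
\]
\end{lemma}

\subsection{The algorithm}

\begin{description}
\item{\textbf{Step 1: Degree reduction.}}
While the current graph has a vertex of degree at least $2c+1$, delete it together with $2c+1$ of its neighbors.
Let $X$ be the set of deleted vertices, and let $G'=G\setminus X$.

\item{\textbf{Step 2: Voronoi partition.}}
Choose a $c$-net of $G'$ greedily, and compute the Voronoi minor $H$.

\item{\textbf{Step 3: Discarding large and branching cells.}}
Discard every cell that has more than $2c^2+1$ vertices or more than two neighbors in $H$.
The components of what remains of $H$ are paths and cycles.

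\item{\textbf{Step 4: Opening the cycles.}}
Discard a cell of minimum size from each of these cycles.
Let $K'$ be the union of $X$ and all discarded cells.
If $|K'|>44c^3k$, report that $G$ has no $(k,c)$-embedding and stop.

\item{\textbf{Step 5: Embedding into the line.}}
Each component $\Gamma$ of $G\setminus K'$ is now the union of the cells $C_1,\dots,C_q$ along an induced path of $H$.
Embed $\Gamma$ by Lemma~\ref{lem:walk}, with $m=2c^2+1$ and $y_i$ the center of $C_i$.
Output $K'$ and the combined embedding.
\end{description}

\subsection{Analysis of the main algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the deletion model]
Every step takes polynomial time.
Suppose that $G$ has a $(k,c)$-embedding, and fix one.
We show that the algorithm does not stop in Step~4.

Let $W$ be the union of the dirty cells and their neighbors in $H$.
A cell outside $W$ is clean and has only clean neighbors, so by Lemma~\ref{lem:clean} it survives Step~3.
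Thus every cell discarded in Step~3 lies in $W$.
Again by Lemma~\ref{lem:clean}, each cycle in Step~4 contains a dirty cell, and this cell is at least as large as the one discarded from that cycle.
These dirty cells lie in $W$, are distinct, and were not discarded in Step~3.
Hence the discarded cells have at most $|W|$ vertices in total, and Lemma~\ref{lem:dirty} gives
\[
|K'|\le |X|+|W|\le 44c^3k .
\]
So a report made in Step~4 is correct.

It remains to bound the distortion of the map $g$ computed for a component $\Gamma$ in Step~5.
By Lemma~\ref{lem:walk}, $g$ is non-contracting.
Consecutive cells are adjacent and have radius $c$, so $d_\Gamma(y_i,y_{i+1})\le 2c+1$.
The ends of any edge $\{u,v\}$ of $\Gamma$ lie in the same cell or in consecutive cells, and therefore
\[
|g(u)-g(v)|\le 4(2c^2+1)+2c+1\le 15c^2 .
\]
Summing along shortest paths shows that $g$ is a $15c^2$-embedding of $\Gamma$.
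The output is thus a $(44c^3k,15c^2)$-embedding of $G$.
\end{proof}

\section{Proofs of the Technical Ingredients}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Let $\cell(y)$ be a clean cell.
It avoids $K$, so it is contained in $\ball_{G\setminus K}(y,c)$, which has at most $2c^2+1$ vertices by Lemma~\ref{lem:line}(1).
We claim that also
\begin{equation}\label{eq:cleancore}
\ball_{G\setminus K}(y,c/2)\subseteq\cell(y).
\end{equation}
Let $y=v_0,\dots,v_\ell$ be a path in $G\setminus K$ with $\ell\le c/2$, and assume inductively that $v_0,\dots,v_{i-1}\in\cell(y)$.
The vertex $v_i$ is not in $K$, and it is not in $X\setminus K$ because $\cell(y)$ is clean.
So $v_0,\dots,v_i$ is a path in $G'$, and \eqref{eq:core}, applied to $G'$, gives $v_i\in\cell(y)$.
This proves \eqref{eq:cleancore}.

Each clean cell lies in one component of $G\setminus K$, and adjacent clean cells lie in the same component.
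Within each component, order the clean cells by the images of their centers under $f$.
It suffices to show that adjacent clean cells are consecutive in this order.

Suppose instead that $\cell(x),\cell(y),\cell(z)$ are clean cells of one component, with $f(x)<f(y)<f(z)$, and that $\cell(x)$ is adjacent to $\cell(z)$.
Then $G\setminus K$ has an $x$-$z$ path inside $\cell(x)\cup\cell(z)$.
By Lemma~\ref{lem:line}(2), some vertex $w$ of this path satisfies
\[
d_{G\setminus K}(w,y)\le |f(w)-f(y)|\le c/2 .
\]
Now \eqref{eq:cleancore} gives $w\in\cell(y)$, which is impossible because cells are disjoint.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dirty}]
Each star has $2c+2$ vertices, while by Lemma~\ref{lem:line}(1) a ball of radius $1$ in $G\setminus K$ has at most $2c+1$.
So every star meets $K$.
It follows that $|X|\le(2c+2)k\le 4ck$ and $|X\setminus K|\le(2c+1)|K\cap X|$.
Define
\[
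S=(X\setminus K)\cup\{v\in V(G')\setminus K : v \text{ has a neighbor in } K\setminus X\}.
\]
Since the family of stars is maximal, all degrees in $G'$ are at most $2c$, and so
\[
|S|\le (2c+1)|K\cap X|+2c\,|K\setminus X|\le 3ck .
\]

Let $v\notin K$ lie in a cell that is dirty or adjacent to a dirty cell.
Each cell induces a subgraph of diameter at most $2c$.
Hence $G'$ has a path of length at most $4c+1$ from $v$ to a vertex that belongs to $K$ or is adjacent to $X\setminus K$.
If this path meets $K$, stop it just before its first vertex in $K$.
Otherwise, extend it by one edge into $X\setminus K$.
In both cases we obtain a path in $G\setminus K$ from $v$ to $S$ of length at most $4c+2$.

By Lemma~\ref{lem:line}(1), a ball of radius $4c+2$ in $G\setminus K$ has at most $2c(4c+2)+1\le 13c^2$ vertices.
Allowing also for the vertices of $K$, the cells in question contain at most $13c^2|S|+k\le 40c^3k$ vertices.
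\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
The \emph{tour} of $C_i$ is a closed walk from $y_i$ that traverses each edge of a spanning tree of $\Gamma[C_i]$ twice.
Its length is less than $2m$.
Form one walk by making the tour of $C_1$, following a shortest path from $y_1$ to $y_2$, making the tour of $C_2$, and so on.
For $v\in C_i$, let $g(v)$ be the number of steps that this walk has taken when the tour of $C_i$ first visits $v$.

For $u\in C_i$ and $v\in C_j$ with $i\le j$, a piece of the walk of length $|g(u)-g(v)|$ joins $u$ and $v$, which gives the lower bound.
This piece lies between the start of the tour of $C_i$ and the end of the tour of $C_j$, which gives the upper bound.
\end{proof}

\section{The Submetric Model}\label{sec:sub}

Here all distances are measured in $G$, and we write $d=d_G$.
No degree reduction is needed, because a single shortest path orders the cells.
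We describe the algorithm for connected $G$.
In general one runs it on each component, and applies the test in Step~2 to the total number of outliers.

\subsection{The algorithm}

\begin{description}
\item{\textbf{Step 1: Cells along a shortest path.}}
For every pair of vertices $s,t$, possibly equal, take a shortest $s$-$t$ path $p_0,\dots,p_\ell$.
Compute the cells of radius $2c$ around $N=\{p_0,p_c,p_{2c},\dots,p_{c\lfloor \ell/c\rfloor}\}$, and keep those with at most $m=8c^2+2$ vertices.
Let $K_{s,t}$ be the set of vertices that are in no kept cell.

\item{\textbf{Step 2: Embedding into the line.}}
Choose the pair that minimizes $|K_{s,t}|$.
If $|K_{s,t}|>(c+4)k$, report that $G$ has no $(k,c)$-embedding.
Otherwise output $K_{s,t}$ and the map $g$ that Lemma~\ref{lem:walk} gives for $\Gamma=G$ and the kept cells $C_1,\dots,C_q$, with their centers $y_1,\dots,y_q$ in path order.
\end{description}

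\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the submetric model]
The running time is polynomial.
Let $K$ and $f$ form a $(k,c)$-embedding, and let $A=V(G)\setminus K$.
We show that some pair has $|K_{s,t}|\le(c+4)|K|$, so that a report made in Step~2 is correct.
This is trivial if $A$ is empty.
Otherwise, extend $f$ to all of $V(G)$ by McShane's formula \cite{McS},
\[
f(x)=\min_{v\in A}\bigl(f(v)+c\cdot d(x,v)\bigr).
\]
By \eqref{eq:def} the formula agrees with $f$ on $A$.
As a minimum of $c$-Lipschitz functions, the extension is $c$-Lipschitz, so Lemma~\ref{lem:line} applies to it.

Let $s$ and $t$ be the vertices of $A$ with the smallest and the largest image, and consider the path and the cells computed for this pair.
For each $v\in A$, Lemma~\ref{lem:line}(2) gives a vertex $p$ of the path with $|f(p)-f(v)|\le c/2$.
If $p\in A$, then $d(v,p)\le c/2$; since $d(p,N)<c$, the vertex $v$ lies in a cell.
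On the other hand, by Lemma~\ref{lem:line}(1), each $p\in K$ arises in this way for at most $c+1$ vertices $v\in A$.
Counting $K$ itself, at most $(c+2)|K|$ vertices lie in no cell.

By Lemma~\ref{lem:line}(1), a cell contains at most $4c^2+1=m/2$ vertices of $A$.
So in a cell that is not kept, more than half of the vertices belong to $K$.
These cells have at most $2|K|$ vertices in total, and hence $|K_{s,t}|\le(c+4)|K|$.

We now bound the distortion of the output $g$, whichever pair was chosen.
Let $u\in C_i$ and $v\in C_j$ be distinct, with $i\le j$, and let $L=\sum_{h=i}^{j-1}d(y_h,y_{h+1})$.
The centers lie in order on a shortest path, at least $c$ apart, so
\[
c(j-i)\le L=d(y_i,y_j)\le d(u,v)+4c\le 5c\cdot d(u,v).
\]
Thus $j-i+1\le 6\,d(u,v)$, and Lemma~\ref{lem:walk} gives
\[
d(u,v)\le|g(u)-g(v)|\le(12m+5c)\,d(u,v)\le 125c^2\,d(u,v).
\]
The output is therefore a $((c+4)k,125c^2)$-embedding of $G$.
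\end{proof}

This proof also shows that the two models differ.
Let $G$ consist of three paths of length $R$ with one common endpoint.
Deleting that endpoint gives a $(1,1)$-embedding in the deletion model.
But any path in $G$ misses one of the three legs, leaving at least $R-2c$ vertices in no cell.
So a $(k,c)$-embedding in the submetric model requires $(c+2)k\ge R-2c$.

\end{document}
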